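# From LTL to the Alternation-Free μ-Calculus: A Singly Exponential Translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We translate every LTL formula that has an equivalent in the alternation-free μ-calculus into such an equivalent of singly exponential size. The best previous translations, which go back to Kupferman and Vardi, are doubly exponential, while the known lower bound is exponential. For a formula with $n$ subformulae we obtain a system of $2^{O(n)}$ fixpoint equations, which is optimal, of total size $2^{O(n^2)}$. For bounded temporal depth the total size is $2^{O(n)}$, which is also optimal. The system guesses which $\mathbf G$-subformulae eventually hold. It cannot verify the guess, but a path that violates it satisfies a simpler guess, which earlier equations have already handled. We also show that translating LTL into nondeterministic co-Büchi automata is doubly exponential, so the earlier routes through word automata cannot give our bound.

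## 1 Introduction

Specifications are often written in linear temporal logic (LTL), whereas symbolic model checkers evaluate fixpoints over sets of states. The alternation-free μ-calculus (AFMC) is a convenient target for them, because a system of AFMC equations can be evaluated in time linear in the system and in the model [CS93]. It is therefore natural to ask which LTL properties can be written in AFMC, and at what cost.

Kupferman and Vardi answered the first question in 1998 [KV05]. The property "all paths satisfy $\varphi$" is expressible in AFMC iff $\varphi$ is recognized by a deterministic Büchi automaton. Their translation builds this automaton, and so it is doubly exponential. Wilke proved an exponential lower bound [Wil99]. A second route translates the Büchi automaton for $\neg\varphi$ into a nondeterministic co-Büchi automaton [AKL08]. Boker and Kupferman showed that this step is exponential in general, and the resulting bound for LTL is again doubly exponential [BK12]. To our knowledge, it has remained open whether one exponential suffices.

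In this paper we show that it does. If $\varphi$ has $n$ subformulae and temporal depth $d$, we construct a system with $2^{O(n)}$ equations and total size $2^{O(n(d+1))}$. We measure AFMC properties as systems of equations, or equivalently as weak alternating automata. We make no claim about the length of a formula in which shared equations are written out repeatedly.

Our starting point is the idea behind the translation of LTL into deterministic automata by Esparza and Křetínský [EK14]: guess the set $\mathcal G$ of $\mathbf G$-subformulae that eventually hold, and argue along the subformula order to avoid circularity. In [EK14] the guess is checked by Rabin conditions, which AFMC cannot express along a path. We check only its safety part, and so a path may cheat. However, the subformula order shows that the correct guess for a cheating path is strictly simpler than the claimed one. We therefore process the guesses in order. When we reach $\mathcal G$, every state already carries information about its simpler paths, and we use this information to exclude all cheating paths. Some honest paths are excluded too, but each of them can be replaced by a simpler path that is at least as good.

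We develop the construction in steps. Section 2 introduces types, which carry the guess, and Section 3 studies wrong guesses. Section 4 gives a system with few equations, whose right-hand sides may still be doubly exponential. Section 5 shrinks them by means of a game with $d+1$ rounds. Section 6 contains the lower bounds. The longer proofs are in the Appendix.

*Related work.* The guess of [EK14] was developed into a unified translation to automata in [EKS18] and into a normal form for LTL in [SE20]. Our types and runs are the classical tableau [VW94], read as a backward deterministic automaton as in [CM03]. Lemma 9 is the familiar inability of LTL to count [Wol83], and Lemma 14 is Landweber's cycle criterion [Lan69] rewritten for types. Looking for loops on a pair consisting of a state and a set of states is reminiscent of the subset construction of [BK12]. There the set is stored in the automaton, which costs the second exponential; here it is computed on the model, with one variable per element. Benerecetti et al. [BDM+26] recently showed that the LTL properties expressible in AFMC are exactly those expressible in CTL with past.

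## 2 LTL and the Alternation-Free μ-Calculus

Let $Ap$ be a finite set of propositions and $\Sigma=2^{Ap}$. For $x\in\Sigma^\omega$ we write $x[i]$ for its $i$th letter, $x_i$ for the suffix $x[i]x[i+1]\cdots$, and $x_{ij}$ for $x[i]\cdots x[j-1]$. "Almost all" means all but finitely many.

**Definition 1 (LTL).** Formulae are given by
$$\varphi::=\mathbf{tt}\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathbf X\varphi\mid\varphi\,\mathbf U\,\varphi\qquad(p\in Ap)$$
with the usual semantics. We abbreviate $\mathbf F\psi=\mathbf{tt}\,\mathbf U\,\psi$ and $\mathbf G\psi=\neg\mathbf F\neg\psi$. The *temporal depth* of a formula is the nesting depth of $\mathbf X$ and $\mathbf U$ in it.

A Kripke structure is a possibly infinite graph in which every state $s$ has a successor and a label $\lambda(s)\in\Sigma$. The *trace* of a path is its sequence of labels. A state satisfies $\mathbf E\varphi$ if some infinite path starting in it has a trace satisfying $\varphi$. We let $\mathbf A\varphi=\neg\mathbf E\neg\varphi$.

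**Definition 2 (AFMC systems).** A *system* is a sequence of blocks, together with an output variable. A *block* is a set of equations $Y=f$, marked either $\mu$ or $\nu$. The right-hand sides are given by
$$f::=\mathbf{tt}\mid\mathbf{ff}\mid p\mid\neg p\mid Y\mid\neg Y'\mid\Diamond Y\mid\Box Y\mid f\wedge f\mid f\vee f,$$
where $Y$ is defined in the same or an earlier block, and $Y'$ in an earlier block. The *size* of a system is the total length of its equations.

On a Kripke structure, variables denote sets of states. The blocks are solved in order, taking the least solution for $\mu$ and the greatest for $\nu$. The system defines the value of its output variable. Negated variables are only a convenience, and can be removed by adding the dual of every block.

A co-Büchi automaton accepts a word if some run on it visits the *rejecting* states finitely often. Following [MP90], we call $\varphi$ a *persistence formula* if its language is recognized by a deterministic co-Büchi automaton.

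**Theorem 3 ([KV05]).** $\mathbf A\varphi$ is expressible in AFMC iff the language of $\varphi$ is recognized by a deterministic Büchi automaton. Dually, $\mathbf E\varphi$ is expressible in AFMC iff $\varphi$ is a persistence formula.

We work with the existential form.

**Example 4.** Let $Ap=\{b,p_1,\dots,p_k\}$, and call $a\setminus\{b\}$ the *key* of the letter $a$. Consider
$$\varphi_k=\mathbf G\Big(\neg b\to\bigwedge_{i}(p_i\leftrightarrow\mathbf Xp_i)\Big)\wedge\Big(\mathbf{GF}b\vee\mathbf F\big(b\wedge\bigwedge_i(p_i\leftrightarrow\mathbf{FG}p_i)\big)\Big).$$
The first conjunct says that the word consists of *segments* of constant key, each of which ends with a letter containing $b$ or lasts forever. The second says that if there is an infinite segment, then an earlier segment has the same key.

Given the first conjunct, the second holds iff almost every letter has the key of an earlier letter containing $b$. A deterministic co-Büchi automaton can check this by storing the set of these keys. So $\varphi_k$ is a persistence formula, of length $O(k)$ and temporal depth 3.

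### 2.1 The type $tp(x)$

Fix a formula $\varphi$ of temporal depth $d$, and let $m=d+1$. List its distinct subformulae as $\chi_1,\dots,\chi_n$, each after its proper subformulae. We assume that every proposition of $Ap$ occurs in $\varphi$. An *until-formula* is a subformula of the form $\psi\,\mathbf U\,\psi'$.

**Definition 5.** A *type* is a pair $t=(\tau,\mathcal G)$, where $\tau$ is a set of subformulae and $\mathcal G$, the *guess*, is a set of until-formulae. We write $\psi\in t$ for $\psi\in\tau$, and $T$ for the set of all types. The type of a word $x$ is
$$tp(x)=\big(\{\psi\mid x\models\psi\},\ \{\theta\mid x\models\mathbf{FG}\neg\theta\}\big).$$
For $a\in\Sigma$, the type $a\cdot t$ has the same guess as $t$ and contains $\mathbf{tt}$. Its other members are determined by:

- $p\in a\cdot t$ iff $p\in a$;
- $\neg\psi\in a\cdot t$ iff $\psi\notin a\cdot t$;
- $\psi\wedge\psi'\in a\cdot t$ iff $\psi,\psi'\in a\cdot t$;
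- $\mathbf X\psi\in a\cdot t$ iff $\psi\in t$;
- $\psi\mathbf U\psi'\in a\cdot t$ iff $\psi'\in a\cdot t$, or both $\psi\in a\cdot t$ and $\psi\mathbf U\psi'\in t$.

For finite words we put $\epsilon\cdot t=t$ and $(au)\cdot t=a\cdot(u\cdot t)$.

Clearly $|T|\le4^n$ and $tp(ux)=u\cdot tp(x)$. A subformula $\mathbf G\psi$ eventually holds on $x$ iff $\mathbf F\neg\psi$ belongs to the guess of $tp(x)$. So $\mathcal G$ is the guess of [EK14], extended to all until-formulae.

**Definition 6.** A *run* on $x$ is a sequence $t_0t_1\cdots$ of types with $t_i=x[i]\cdot t_{i+1}$ for all $i$. The *true run* is given by $t_i=tp(x_i)$. A subformula $\psi$ is *correct* in a run if, for all $i$, we have $\psi\in t_i$ iff $x_i\models\psi$. A run is *fair* if for every until-formula $\psi\mathbf U\psi'$, infinitely many $t_i$ omit $\psi\mathbf U\psi'$ or contain $\psi'$.

All types of a run have the same guess. We need three basic facts.

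**Lemma 7.** All subformulae are correct in a run iff the run is fair. Hence a run is the true run iff it is fair and its guess consists of exactly the until-formulae that belong to finitely many $t_i$.

**Lemma 8.** Let $I\subseteq\mathbb N$ be infinite, and let $tp(x_i)=t$ for all $i\in I$. Then there are $i<j$ in $I$ such that $tp((x_{ij})^\omega)=t$.

**Lemma 9.** For all $v\in\Sigma^+$, $t\in T$ and $\ell\ge m$, we have $v^\ell\cdot t=v^m\cdot t$.

## 3 Wrong Guesses

A greatest fixpoint can express that some path has a run, but not that the run is fair. It can, however, check that the formulae of the guess never occur.

**Definition 10.** A type $(\tau,\mathcal G)$ is *safe* if $\tau\cap\mathcal G=\emptyset$, and a run is safe if all its types are. The *rank* of $t=(\tau,\mathcal G)$ is
$$rk(t)=\sum\{\,2^{n-k}\mid \chi_k\text{ is an until-formula and }\chi_k\notin\mathcal G\,\}.$$

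Observe that $rk(u\cdot t)=rk(t)$, and that almost all types of a true run are safe. The weights are chosen so that a subformula counts for more than all later formulae together.

**Lemma 11.** If $t_0t_1\cdots$ is a safe run on $x$, then it is the true run, or $rk(tp(x))<rk(t_0)$.

**Example 12.** The until-formulae of $\mathbf{GF}b$ are $\mathbf Fb$ and $\mathbf F\neg\mathbf Fb$. The word $\emptyset^\omega$ has a safe run with guess $\{\mathbf F\neg\mathbf Fb\}$ that claims $\mathbf Fb$ forever. The correct guess for this word is $\{\mathbf Fb\}$, which has smaller rank.

### 3.1 Replacing a path

We now make precise when one continuation is at least as good as another.

**Definition 13.** We write $t\preceq t'$ if $\varphi\in u\cdot t$ implies $\varphi\in u\cdot t'$ for every $u\in\Sigma^*$.

This is a preorder, and $t\preceq t'$ implies $a\cdot t\preceq a\cdot t'$. The next lemma is the only source of information about persistence that we use. Think of $w$ as an honest loop at $t$, and of $v$ as a loop that may cheat. The lemma says that after alternating between the two for long enough, we may stay in $v$ forever.

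**Lemma 14.** Let $\varphi$ be a persistence formula. Let $t\in T$ and $v,w\in\Sigma^+$ satisfy $tp(w^\omega)=t$ and $v\cdot t=t$. Then
$$t\preceq(v^mw)^m\cdot tp(v^\omega).$$

## 4 Systems with Few Equations

We first explain the construction on the running example.

**Example 15.** Consider a path with a safe run for $\varphi_k$ that claims $\mathbf{GF}b$. The path may cheat by staying forever in a segment with key $c$. It then visits states from which $c^\omega$ is a trace. By Lemma 11 this trace has smaller rank than the run, so we can mark these states beforehand. Forbidding all marked states excludes the cheating paths.

An honest path is lost only if it visits marked states infinitely often. But then it visits two of them, with the same key $c$, in different segments. If we follow the path up to the second one and continue with $c^\omega$, we obtain a trace of smaller rank that satisfies $\varphi_k$.

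In general, the mark of a state is a set $\sigma$ of types of smaller rank, and we must decide which marks to forbid. We say that $\sigma$ is *closed under* a word $v$ if $v\cdot t'\in\sigma$ for every $t'\in\sigma$.

**Definition 16.** An *alarm* is a predicate $al(t,\sigma)$ on types $t$ and sets $\sigma\subseteq T$ such that:

- **(A1)** If $\sigma$ is closed under some $v\in\Sigma^+$ with $v\cdot t=t$ and $tp(v^\omega)\in\sigma$, then $al(t,\sigma)$ holds.
- **(A2)** If $al(t,\sigma)$ holds and $\sigma$ is closed under some $w\in\Sigma^+$ with $tp(w^\omega)=t$, then $t\preceq t'$ for some $t'\in\sigma$.

Condition (A1) will catch the cheating paths. Condition (A2) will provide a replacement for an honest path that raises the alarm infinitely often.

**Lemma 17.** Every persistence formula has an alarm.

*Proof.* Let $al(t,\sigma)$ be the premise of (A1). If it holds by virtue of $v$, and $w$ is as in (A2), then $(v^mw)^m\cdot tp(v^\omega)$ belongs to $\sigma$. Apply Lemma 14. ∎

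### 4.1 The system $\mathcal S(\varphi,al)$

We use two variables $Z_t$ and $Y_t$ for every type $t$. Given values for the variables $Y_{t'}$ of rank smaller than $r$, the *mark* of a state $s$ is
$$\sigma_r(s)=\{t'\mid rk(t')<r\text{ and }s\in Y_{t'}\}.$$
For $t$ of rank $r$, let $\mathit{Alarm}_t$ be any Boolean formula over these variables that holds at $s$ iff $al(t,\sigma_r(s))$. Identifying a letter with the conjunction of literals that describes it, let
$$\mathit{Pre}_t(Y)=\bigvee\{\,a\wedge\Diamond Y_{t'}\mid a\in\Sigma,\ t'\in T,\ a\cdot t'=t\,\},$$
and define $\mathit{Pre}_t(Z)$ in the same way.

**Definition 18.** For every rank $r$, in increasing order, the system $\mathcal S(\varphi,al)$ has a $\nu$-block followed by a $\mu$-block. Both contain one equation for each type $t$ of rank $r$:
$$\begin{aligned}
\nu:\quad Z_t&=\begin{cases}\neg\mathit{Alarm}_t\wedge\mathit{Pre}_t(Z)&\text{if $t$ is safe,}\\ \mathbf{ff}&\text{otherwise;}\end{cases}\\[4pt]
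\mu:\quad Y_t&=Z_t\ \vee\ \mathit{Pre}_t(Y)\ \vee\ \bigvee\{\,Y_{t'}\mid rk(t')<r,\ t\preceq t'\,\}.
\end{aligned}$$
A last block defines the output variable as $\bigvee\{Y_t\mid\varphi\in t\}$.

The formula $\mathit{Alarm}_t$ mentions only earlier blocks, and $\mathit{Pre}_t$ mentions only types of the same rank as $t$. So, after pushing negations inwards, this is an AFMC system.

The variable $Y_t$ does not define the states that have a path of type $t$, which in general is impossible in AFMC. It approximates this set in the following sense.

**Lemma 19.** If some path from $s$ has trace $x$, then $s\in Y_{tp(x)}$.

**Lemma 20.** If $s\in Y_t$, then some path from $s$ has a trace $x$ with $t\preceq tp(x)$.

**Theorem 21.** For every alarm $al$, the system $\mathcal S(\varphi,al)$ is equivalent to $\mathbf E\varphi$. It has at most $2\cdot4^n+1$ equations.

*Proof.* If a path from $s$ has a trace $x\models\varphi$, then $\varphi\in tp(x)$, and $s\in Y_{tp(x)}$ by Lemma 19. Conversely, let $s\in Y_t$ with $\varphi\in t$. Lemma 20 gives a trace $x$ with $t\preceq tp(x)$. Taking $u=\epsilon$ in Definition 13, we get $x\models\varphi$. ∎

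## 5 Systems of Small Size

Apart from the formulae $\mathit{Alarm}_t$, the system has size $2^{O(n)}$. The alarm of Lemma 17, however, is a Boolean function of exponentially many variables, and its obvious formula is doubly exponential. The difficulty is that a single word $v$ must map all of $\sigma$ into $\sigma$.

The proof of Lemma 17 applies $v^m$ to only $m$ elements of $\sigma$. We do not know these elements in advance, because they depend on both $v$ and $w$. So we let an opponent name them one at a time.

**Definition 22.** The game $\Gamma(t,\sigma)$ is played by Prover and Refuter. Prover first chooses $\rho_0\in\sigma$, and loses if $\sigma$ is empty. In round $i=1,\dots,m$, Refuter chooses $\pi_i\in\sigma$ and Prover answers with $\rho_i\in\sigma$. Prover wins if there is $v\in\Sigma^+$ such that
$$v\cdot t=t,\qquad tp(v^\omega)=\rho_0,\qquad v\cdot\pi_i=\rho_i=v\cdot\rho_i\quad(1\le i\le m).\tag{$*$}$$
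Let $al_\Gamma(t,\sigma)$ hold iff Prover has a winning strategy.

**Lemma 23.** If $\varphi$ is a persistence formula, then $al_\Gamma$ is an alarm.

*Proof.* (A1): Let $v$ be as in the premise. Prover chooses $\rho_0=tp(v^\omega)$ and answers $\pi_i$ with $\rho_i=v^m\cdot\pi_i$. These moves lie in $\sigma$. By Lemma 9 we have $v^m\cdot\rho_i=\rho_i$ for $1\le i\le m$, and so the word $v^m$ satisfies $(*)$.

(A2): Let Prover follow a winning strategy, and let Refuter play $\pi_i=w\cdot\rho_{i-1}$. These moves are legal because $\sigma$ is closed under $w$. Let $v$ satisfy $(*)$ for the resulting play. Then $\rho_i=v^m\cdot\pi_i=(v^mw)\cdot\rho_{i-1}$ for $1\le i\le m$. Hence $\rho_m=(v^mw)^m\cdot tp(v^\omega)$. We have $\rho_m\in\sigma$, and $t\preceq\rho_m$ by Lemma 14. ∎

Condition $(*)$ depends on the moves, but not on $\sigma$. So we can take the game tree itself as the formula:
$$\mathit{Alarm}_t=\bigvee_{\rho_0}\Big(Y_{\rho_0}\wedge\bigwedge_{\pi_1}\Big(\neg Y_{\pi_1}\vee\bigvee_{\rho_1}\big(Y_{\rho_1}\wedge\cdots\bigvee_{\rho_m}(Y_{\rho_m}\wedge\mathit{win})\cdots\big)\Big)\Big).$$
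All indices range over the types of rank smaller than $rk(t)$. The constant $\mathit{win}$ is $\mathbf{tt}$ if some $v$ satisfies $(*)$ for the chosen indices, and $\mathbf{ff}$ otherwise. The formula has length $O(|T|^{2m+1})$, and we obtain our main result.

**Theorem 24.** Let $\varphi$ be an LTL formula with $n$ subformulae and temporal depth $d$. If $\mathbf E\varphi$ is expressible in AFMC, then it is equivalent to a system with $O(4^n)$ equations and size $2^{O(n(d+1))}\le2^{O(n^2)}$. The system can be computed in time $2^{O(n(d+1))}$. The same holds for $\mathbf A\varphi$.

## 6 Lower Bounds

An exponential lower bound is known from [Wil99]. We include a short argument for systems of equations. It shows that Theorem 24 is optimal, up to constants in the exponent, for the number of equations, and also for the size when the depth is bounded.

**Proposition 25.** For $k\geq1$, every system equivalent to $\mathbf E\bigwedge_{i=1}^k(p_i\leftrightarrow\mathbf Xp_i)$ has at least $2^{k-1}$ equations.

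For unbounded depth, the size lies between $2^{\Omega(n)}$ and $2^{O(n^2)}$. We have not closed this gap. However, raising the lower bound would prove a major circuit lower bound.

**Proposition 26.** If $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$, then the size bound in Theorem 24 can be replaced by $2^{O(n)}$.

Finally, we consider the route through word automata. A persistence formula has a nondeterministic co-Büchi automaton with $2^{2^{O(n)}}$ states [BK12]. The exponential lower bound of [BK12] concerns Büchi automata as input, and so does not by itself exclude a better translation from LTL. The running example does exclude it.

**Theorem 27.** Every nondeterministic co-Büchi automaton for the persistence formula $\varphi_k$ of Example 4 has at least $2^{2^k}-1$ states.

Since $\varphi_k$ has depth 3, Theorem 24 gives a system of size $2^{O(k)}$ for $\mathbf E\varphi_k$. On these formulae, every translation that builds a co-Büchi automaton for $\varphi_k$, or a deterministic Büchi automaton for $\neg\varphi_k$, loses an exponential.

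## 7 Conclusions

We have shown that translating LTL into the alternation-free μ-calculus costs one exponential whenever it is possible, while translating it into nondeterministic co-Büchi automata costs two. The construction (1) orders the guesses of [EK14] so that a wrong guess leads to a smaller one, (2) uses the solutions for smaller guesses to exclude cheating paths, and (3) recognizes the states to be avoided by a short game.

The exact exponent for formulae of unbounded depth remains open. Our proof also relies on Lemma 9, which fails for logics that can count modulo a number. We do not know whether Theorem 24 extends to the linear-time μ-calculus.

## A Proofs of Section 2

We begin by describing the first error of a run.

**Lemma A.** Let $t_0t_1\cdots$ be a run on $x$, and let $k$ be the least index such that $\chi_k$ is not correct. Then $\chi_k$ is an until-formula $\psi\mathbf U\psi'$, and for almost all $i$ we have $\chi_k\in t_i$, $\psi'\notin t_i$ and $x_i\not\models\chi_k$.

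*Proof.* By Definition 5, $\mathbf{tt}$ and the propositions are correct, and $\neg$, $\wedge$ and $\mathbf X$ preserve correctness. So $\chi_k=\psi\mathbf U\psi'$ with $\psi$ and $\psi'$ correct.

If $x_i\models\chi_k$, then backward induction from a position fulfilling $\psi'$ gives $\chi_k\in t_i$. Since $\chi_k$ is not correct, there is therefore an $i$ with $\chi_k\in t_i$ and $x_i\not\models\chi_k$.

For such an $i$ we have $x_i\not\models\psi'$, and so $\psi'\notin t_i$. Definition 5 then gives $\psi\in t_i$ and $\chi_k\in t_{i+1}$. Since $x_i\models\psi$ and $x_i\not\models\chi_k$, we also have $x_{i+1}\not\models\chi_k$. The claim follows by induction on $i$. ∎

**Proof of Lemma 7.** If all subformulae are correct, the run is fair by the semantics of $\mathbf U$. Otherwise it is unfair by Lemma A. For the second statement, note that a correct until-formula $\theta$ belongs to finitely many $t_i$ iff $x\models\mathbf{FG}\neg\theta$. ∎

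**Proof of Lemma 8.** Let $R$ be the set of types that occur infinitely often in the true run $t_0t_1\cdots$ on $x$. Choose $i<j$ in $I$ such that $\{t_i,\dots,t_{j-1}\}=R$. Since $t_j=t_i$, the sequence $(t_i\cdots t_{j-1})^\omega$ is a run on $(x_{ij})^\omega$. It has the same guess and the same recurring types as the true run on $x$. The criterion of Lemma 7 depends only on these data. So it is the true run on $(x_{ij})^\omega$, and it starts with $t_i=t$. ∎

**Proof of Lemma 9.** For $i\ge0$ and $0\le j\le|v|$, let $t_{i,j}$ be obtained by applying the suffix of $v$ of length $j$ to $v^i\cdot t$. Thus $t_{i+1,0}=t_{i,|v|}$. We prove the following by structural induction on a subformula $\chi$ of depth $e$:

> For each $j\ge1$, whether $\chi\in t_{i,j}$ is independent of $i\ge e$.

The cases of $\mathbf{tt}$, propositions, $\neg$ and $\wedge$ are immediate.

**Case $\chi=\mathbf X\psi$.** We have $\chi\in t_{i,j}$ iff $\psi\in t_{i,j-1}$, and $\psi$ has depth $e-1$. For $j\ge2$ apply the induction hypothesis directly. For $j=1$ apply it to $t_{i,0}=t_{i-1,|v|}$.

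**Case $\chi=\psi\mathbf U\psi'$.** For $i\ge e-1$ and $j\geq 1$, membership of $\psi$ and $\psi'$ in $t_{i,j}$ does not depend on $i$. So, for these $i$, the truth value of $\chi\in t_{i,j}$ is a function $f_j$ of the truth value of $\chi\in t_{i,0}$, where $f_j$ does not depend on $i$. By Definition 5, each $f_j$ is a constant or the identity. In particular, $f_{|v|}$ is idempotent. Hence whether $\chi\in t_{i,0}$ is independent of $i\ge e$, and so is whether $\chi\in t_{i,j}$.

The guess never changes. So $v^{i+1}\cdot t=t_{i,|v|}$ is independent of $i\ge d$, as required. ∎

## B Proofs of Section 3

**Proof of Lemma 11.** Let $\mathcal G$ be the guess of the run and $\mathcal G'$ the guess of $tp(x)$. Since the run is safe, a formula of $\mathcal G$ belongs to no $t_i$. So every correct formula of $\mathcal G$ is false at every position of $x$, and belongs to $\mathcal G'$.

If all subformulae are correct, then $\mathcal G\subseteq\mathcal G'$. In the case of equality the run is the true run, and otherwise $rk(tp(x))<rk(t_0)$.

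Now let $\chi_k$ be the first subformula that is not correct. By Lemma A we have $\chi_k\in\mathcal G'$. By Lemma A and safety we have $\chi_k\notin\mathcal G$. Moreover, every $\chi_j\in\mathcal G$ with $j<k$ is correct, and so lies in $\mathcal G'$. Therefore
$$rk(t_0)-rk(tp(x))\ \ge\ 2^{n-k}-\sum_{j=k+1}^{n}2^{n-j}\ >\ 0.\qquad∎$$

**Proof of Lemma 14.** Let $\mathcal D$ be a deterministic co-Büchi automaton for $\varphi$. Choose $\ell\ge m$ such that $v^\ell$ and $v^{2\ell}$ induce the same map on the states of $\mathcal D$, and put $g=v^{2\ell}w$. Let $u$ be a word with $\varphi\in u\cdot t$.

We first show that $ug^\omega\models\varphi$. Since $t=tp(w^\omega)$, we have $w\cdot t=t$, and so $g\cdot t=t$. Hence $g^\omega$ has a periodic run with $t$ at the beginning of each copy of $g$. On each final factor $w$, this run passes through all types of the true run on $w^\omega$. That run is fair, and so the run on $g^\omega$ is fair too. By Lemma 7, the types $t$ and $tp(g^\omega)$ contain the same subformulae. Then so do $u\cdot t$ and $tp(ug^\omega)$, which gives $ug^\omega\models\varphi$.

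Consequently there is $h\ge m$ such that the run of $\mathcal D$ on $ug^\omega$ visits no rejecting state after reading $ug^h$. The next letters of this word are $v^{2\ell}$. By the choice of $\ell$, the second copy of $v^\ell$ is read along a cycle, and this cycle contains no rejecting state. So $\mathcal D$ accepts $ug^hv^\omega$, that is, $\varphi\in(ug^h)\cdot tp(v^\omega)$.

By Lemma 9, the word $g$ acts on types as $v^mw$ does. By Lemma 9 again, $g^h$ acts as $(v^mw)^m$. Thus $\varphi\in u\cdot\big((v^mw)^m\cdot tp(v^\omega)\big)$. ∎

## C Proofs of Section 4

Fix a Kripke structure and the solution of $\mathcal S(\varphi,al)$ on it. Both proofs use the following closure property.

**Lemma B.** Let $s_0\to\cdots\to s_j$ be a path and $v=\lambda(s_0)\cdots\lambda(s_{j-1})$. If $s_j\in Y_t$, then $s_0\in Y_{v\cdot t}$. In particular, if $\sigma_r(s_0)=\sigma_r(s_j)$, then this set is closed under $v$.

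*Proof.* The first statement follows by induction on $j$ from the disjunct $\mathit{Pre}_t(Y)$ in Definition 18. The second follows because $rk(v\cdot t)=rk(t)$. ∎

**Proof of Lemma 19.** Let $s_0s_1\cdots$ be a path with trace $x$. Let $t_i=tp(x_i)$, and let $r$ be the common rank of these types. By Lemma B it suffices to find one $i$ with $s_i\in Y_{t_i}$.

**Case 1: $al(t_i,\sigma_r(s_i))$ holds for finitely many $i$.** Choose $i_0$ such that, for all $i\ge i_0$, the type $t_i$ is safe and the alarm is false. The sets
$$V_t=\{s_i\mid i\ge i_0,\ t_i=t\}$$
form a post-fixpoint of the $\nu$-block of rank $r$, because $t_i=\lambda(s_i)\cdot t_{i+1}$. Hence $s_{i_0}\in Z_{t_{i_0}}\subseteq Y_{t_{i_0}}$.

**Case 2: it holds for infinitely many $i$.** There are finitely many types and marks. So there are a pair $(t,\sigma)$ satisfying $al(t,\sigma)$ and an infinite set $I$ such that $t_i=t$ and $\sigma_r(s_i)=\sigma$ for all $i\in I$. Lemma 8 gives $i<j$ in $I$ such that $w=x_{ij}$ satisfies $tp(w^\omega)=t$. By Lemma B, $\sigma$ is closed under $w$.

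By (A2) there is $t'\in\sigma$ with $t\preceq t'$. Then $rk(t')<r$ and $s_i\in Y_{t'}$. The last disjunct in the equation for $Y_t$ gives $s_i\in Y_t$. ∎

**Proof of Lemma 20.** Let $W_t$ be the set of states from which some path has a trace $x$ with $t\preceq tp(x)$. We prove $Y_t\subseteq W_t$ by induction on $r=rk(t)$.

*Step 1: $Z_t\subseteq W_t$.* Let $s\in Z_t$. Unfolding the $\nu$-block gives a path $s=s_0,s_1,\dots$ with a trace $x$, and a safe run $t=t_0,t_1,\dots$ on $x$, such that $al(t_i,\sigma_r(s_i))$ is false for every $i$. We claim that this is the true run, which gives $tp(x)=t$ and so $s\in W_t$.

Suppose it is not. By Lemma 11 we have $rk(tp(x))<r$. Lemma 19, applied to each suffix of the path, then gives $tp(x_i)\in\sigma_r(s_i)$ for every $i$. Choose an infinite set $I$ on which the triple
$$\big(t_i,\ \sigma_r(s_i),\ tp(x_i)\big)$$
has a constant value $(t',\sigma,\rho)$. Lemma 8 gives $i<j$ in $I$ such that $v=x_{ij}$ satisfies $tp(v^\omega)=\rho\in\sigma$. We have $v\cdot t'=t'$ by the definition of a run, and $\sigma$ is closed under $v$ by Lemma B. So $al(t',\sigma)$ holds by (A1). This contradicts the fact that the alarm is false at position $i$.

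*Step 2: the sets $W_t$ of rank $r$ form a pre-fixpoint of the $\mu$-block.* We check the three disjuncts.

- The inclusion $Z_t\subseteq W_t$ is Step 1.
- Let $s\to s'$ with $s'\in W_{t'}$ and $\lambda(s)\cdot t'=t$. Some trace $x$ from $s'$ satisfies $t'\preceq tp(x)$. Then $t\preceq\lambda(s)\cdot tp(x)=tp(\lambda(s)x)$, and so $s\in W_t$.
- Let $rk(t')<r$ and $t\preceq t'$. Then $Y_{t'}\subseteq W_{t'}$ by the induction hypothesis, and $W_{t'}\subseteq W_t$ by transitivity of $\preceq$.

Since the sets $Y_t$ form the least pre-fixpoint, we get $Y_t\subseteq W_t$. ∎

## D Proofs of Section 5

**Proof of Theorem 24.** By Theorem 3, $\varphi$ is a persistence formula. By Lemma 23 and Theorem 21, the system $\mathcal S(\varphi,al_\Gamma)$ is equivalent to $\mathbf E\varphi$ and has $O(4^n)$ equations.

*Size.* The formulae $\mathit{Alarm}_t$ have total length $O(|T|^{2m+2})$. The formulae $\mathit{Pre}_t$ have total length $O(n\,|\Sigma|\,|T|)$, and the remaining disjunctions have total length $O(|T|^2)$. Since $|T|\le4^n$, $|\Sigma|\le2^n$ and $m=d+1\le n$, the size is $2^{O(n(d+1))}$.

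*Time.* The relation $t\preceq t'$ fails iff one can reach from $(t,t')$, by applying letters to both components, a pair whose first component contains $\varphi$ and whose second does not. This is reachability in a graph with $|T|^2$ nodes.

To compute a constant $\mathit{win}$, read a nonempty word $v$ from right to left. Apply its letters simultaneously to the $2m+2$ types $t,\rho_0,\pi_1,\rho_1,\dots,\pi_m,\rho_m$. For the types visited by the component that starts in $\rho_0$, also record two sets:

- the set $B$ of until-formulae contained in some visited type;
- the set $D$ of until-formulae $\psi\mathbf U\psi'$ such that some visited type omits $\psi\mathbf U\psi'$ or contains $\psi'$.

By Lemma 7, we have $tp(v^\omega)=\rho_0$ iff $v\cdot\rho_0=\rho_0$, the set $D$ contains all until-formulae, and the guess of $\rho_0$ consists of exactly the until-formulae outside $B$. The other conditions of $(*)$ can be read off the final tuple. So $\mathit{win}$ is a reachability question in a graph with $2^{O(nm)}$ nodes, and there are $2^{O(nm)}$ such constants.

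*Universal formulae.* For $\mathbf A\varphi$, apply the construction to $\neg\varphi$, which has $n+1$ subformulae and depth $d$. Then add one equation that negates the output. ∎

## E Proofs of Section 6

**Proof of Proposition 25.** For each $c\subseteq\{p_1,\dots,p_k\}$ take three states $e_c,s_c,s'_c$, all labelled $c$. The state $e_c$ has only a self-loop. The state $s_c$ has edges to all $e_{c'}$ with $c'\ne c$, and $s'_c$ has edges to all $e_{c'}$. The property holds at $s'_c$ and fails at $s_c$.

These two states have no incoming edges. At such a state, the values of all variables are determined, block by block, by its label and by the values of the formulae $\Diamond Y$ and $\Box Y$ there. So some $\Diamond Y$ or $\Box Y$ distinguishes $s_c$ from $s'_c$. This means that $e_c$ is the only state $e_{c'}$ inside $Y$, or the only one outside $Y$. Each variable has this property for at most two sets $c$, and so there are at least $2^{k-1}$ variables. ∎

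**Proof of Proposition 26.** Encode a triple $(\varphi,t,\sigma)$ by the list of subformulae of $\varphi$, the type $t$, and a bit vector for $\sigma$ padded to length $4^n$. The encoding has length $2^{O(n)}$.

The set of triples satisfying $al_\Gamma(t,\sigma)$ is in PSPACE. Indeed, a play is described by $O(n^2)$ bits, and its winner is determined by reachability in a graph whose nodes have $O(n^2)$ bits (Appendix D). Under the assumption, this set has circuits of size $2^{O(n)}$.

For each $t$, fix the inputs $\varphi$ and $t$ of the circuit. Connect the input for a type $t'$ to $Y_{t'}$ if $rk(t')<rk(t)$, and to $\mathbf{ff}$ otherwise. Turn each gate into a block with one equation, placed before the $\nu$-block of rank $rk(t)$, and use the output gate as $\mathit{Alarm}_t$. The values of all $Y_t$ and $Z_t$ are unchanged, and the system now has size $2^{O(n)}$. ∎

**Proof of Theorem 27.** Let $\mathcal N$ be a nondeterministic co-Büchi automaton for $\varphi_k$ with $M$ states. For a nonempty set $C$ of keys, let $z_C$ be the concatenation, in some fixed order, of the segments $c^M(c\cup\{b\})$ for $c\in C$. Then $z_C^\omega\models\varphi_k$. Fix an accepting run on this word. Choose $h_C$ such that the run visits no rejecting state from the end of $z_C^{h_C}$ onwards, and let $q_C$ be the state at that point.

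We claim that the states $q_C$ are pairwise distinct. Suppose that $q_C=q_{C'}$ with $C\ne C'$. By symmetry we may assume that there is $c\in C'\setminus C$. Let $z$ be the part of $z_{C'}$ that precedes the segment with key $c$.

From $q_{C'}$ there is a run on $zc^M$ without rejecting states. Some state repeats while this run reads $c^M$, and so there is also a run on $zc^\omega$ without rejecting states. Since $q_C=q_{C'}$, the automaton accepts $z_C^{h_C}zc^\omega$. But this word ends in an infinite segment with key $c$, and no earlier segment has this key. So it violates $\varphi_k$, a contradiction.

There are $2^{2^k}-1$ nonempty sets of keys, and hence $M\ge2^{2^k}-1$. ∎
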